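\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inc}{in}

\title{Decidability of the surjectivity and injectivity problems for cellular
automata beyond virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely generated group that is not virtually free and over
which one can decide whether a given cellular automaton is surjective.
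Injectivity and bijectivity are decidable over the same group. This answers a
question of Ceccherini-Silberstein, Coornaert, Fiorenzi and Schupp. The group
has two generators, is residually finite, and is an extension of an infinite
locally finite group by $\Z$. We also prove that a cellular automaton over a
finitely generated virtually free group is injective as soon as it is injective
on periodic configurations. Together with a decision procedure for virtually
cyclic quotients, this allows us to build the group as a limit of virtually free
groups, settling the behaviour of one more automaton at each step.
\end{abstract}

\section{Introduction}

The \emph{surjectivity problem} for a finitely generated group $G$ takes as
input a finite alphabet $A$ and the local rule of a cellular automaton
$F\colon A^G\to A^G$, and asks whether every configuration has a preimage under
$F$.

Two related problems with the same input are the \emph{injectivity problem} and
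the \emph{bijectivity problem}. When $G$ is amenable, the Garden of Eden theorem
\cite{CMS} ties the three together. It says that $F$ is surjective precisely
when no two distinct configurations that differ in finitely many cells have the
same image. In particular, injective automata are then bijective.

Amoroso and Patt \cite{AP} solved these problems for $\Z$. They are decidable for
all virtually free groups because, as Muller and Schupp \cite{MS} showed, the
Cayley graphs of such groups have decidable monadic second-order theories. Kari
\cite{Kari94} proved them undecidable for $\Z^2$. Recently, Barbieri and Bitar
\cite{BB} extended his argument for injectivity to groups that have an
undecidable domino problem and carry a suitable space-filling tileset. On the
positive side, however, we know of no earlier result for a finitely generated
group that is not virtually free. The method of Muller and Schupp cannot provide
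one: Kuske and Lohrey \cite{KL} proved that only virtually free groups have
Cayley graphs with decidable monadic theory. Theyssier \cite{Theyssier} obtained
the same characterisation for first-order model checking on the orbits of
cellular automata, a language in which all three properties can be stated.
Ceccherini-Silberstein, Coornaert, Fiorenzi and Schupp \cite{CCFS} asked whether
any of the three problems is decidable for some finitely generated group that is
not virtually free.

\emph{Our main result gives a positive answer for all three problems at once:
there is a two-generator amenable group, not virtually free, for which
surjectivity, injectivity and bijectivity of cellular automata are decidable.}

The group is a limit of HNN extensions of finite groups. Amenable limits of this
shape were constructed, for another purpose, by Olshanskii, Osin and Sapir
\cite{OOS}. At each step we take the next automaton from a list of all automata
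and examine it over the current virtually free group. We either establish that
it is injective (or surjective) over every possible limit, or find a small
quotient that witnesses the opposite and keep this quotient for ever. The
difficulty is to tell effectively which alternative holds. For injectivity, the
witnesses are finite quotients.

\emph{Our second result is that a cellular automaton over a finitely generated
virtually free group is injective whenever it is injective on periodic
configurations.}

This is classical for $\Z$ and false for $\Z^2$; see \cite{Kari05}. The pumping
argument used for $\Z$ does not extend to free groups of higher rank, where a
non-empty shift of finite type may have no periodic points \cite{Piantadosi}. We
use traces of transfer matrices instead.

For surjectivity, finite quotients are of no use: adding two neighbouring bits
modulo $2$ is surjective over $\Z$ but over none of its finite quotients. Here
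the witnesses are virtually cyclic quotients. We express their existence by a
homogeneous linear system over the semiring $\N[X^{\pm1}]$ and decide it by the
one-variable case of a theorem of Einsiedler, Mouat and Tuncel \cite{EMT}. Dong
\cite{Dong} used polynomial counting and positivity in a similar way for the
identity problem in $\Z\wr\Z$.

The paper is arranged as follows. In Section~\ref{limit} we fix notation, state
the two results on virtually free groups, and use them to construct the group.
Section~\ref{periodic} proves the result on periodic configurations, and
Section~\ref{bands} gives the algorithm for virtually cyclic quotients. We end
with two open questions.

\section{Cellular automata over an amenable limit group}\label{limit}

Let $\Gamma$ be a group and $A$ a finite non-empty \emph{alphabet}. The elements
of $A^\Gamma$ are called \emph{configurations}, and $\Gamma$ acts on them by
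$(\gamma x)(g)=x(\gamma^{-1}g)$. A configuration is \emph{periodic} if its
stabiliser has finite index. A \emph{cellular automaton} over $\Gamma$ is a map
$F\colon A^\Gamma\to A^\Gamma$ of the form
\[
F(x)(g)=f\bigl(x(gw_1),\dots,x(gw_n)\bigr),
\]
where $w_1,\dots,w_n\in\Gamma$ and $f\colon A^n\to A$. It commutes with the
action of $\Gamma$. We put $M=\{1,w_1,\dots,w_n\}$.

A \emph{collision} of $F$ is a pair $(x,y)$ with $x\ne y$ and $F(x)=F(y)$. Its
\emph{difference set} is $\{g\mid x(g)\ne y(g)\}$. A collision with a finite
difference set is a \emph{diamond}. The Garden of Eden theorem reads as follows.

\begin{fact}[\cite{CMS}]\label{goe}
A cellular automaton over a finitely generated amenable group is surjective if
and only if it has no diamond.
\end{fact}

If $\pi\colon\Gamma\to\Gamma'$ is an epimorphism, then $f$ and the $\pi(w_i)$
define an automaton over $\Gamma'$, which we also denote by $F$. The map
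$x\mapsto x\circ\pi$ identifies $A^{\Gamma'}$ with the configurations fixed by
$\ker\pi$, and $F(x\circ\pi)=F(x)\circ\pi$. Thus \emph{collisions lift from
$\Gamma'$ to $\Gamma$}.

A \emph{marked group} is a group with a distinguished pair of generators $a,t$.
We put $a_i=t^iat^{-i}$ for $i\in\Z$, and write $\Gamma\onto\Gamma'$ if there is
an epimorphism respecting $a$ and $t$. Quotients of marked groups carry the
induced marking. The \emph{diagonal product} of a family of marked groups,
written with $\otimes$, is the subgroup of their direct product generated by the
tuples $(a,a,\dots)$ and $(t,t,\dots)$. A word is trivial in it exactly when it
is trivial in every factor.

We mark $\Z$ by $a=0$ and $t=1$. If $\Gamma\onto\Z$, the epimorphism is called
the \emph{height} and denoted by $h$. Its kernel is generated by the $a_i$. We
mark the lamplighter group $L=(\Z/2)\wr\Z$ by the lamp $a$ at the origin and the
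shift $t$. Then $L\onto\Z$, and the kernel of the height is the direct sum of the
groups $\langle a_i\rangle\cong\Z/2$. The group $L$ is residually finite, as its
quotients $(\Z/2)\wr(\Z/n)$ show.

\begin{fact}\label{vf}
{\rm (i)} An HNN extension of a finite group is virtually free.

{\rm (ii)} From a finite presentation of a virtually free group one can compute
a basis $S$ of a free subgroup $\Phi$ of finite index, a set $\Theta$ of
representatives of the right cosets of $\Phi$, and a procedure that rewrites any
word as $g\theta$, with $g$ a reduced word over $S$ and $\theta\in\Theta$.
\end{fact}

For (i) see \cite{Serre}. For (ii), enumerate the Reidemeister--Schreier
presentations of the subgroups of finite index and apply Tietze transformations
in all possible ways until a presentation without relators appears. Note that
(ii) also solves the word problem.

A \emph{rule} consists of an alphabet $A=\{0,\dots,q-1\}$, words
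$w_1,\dots,w_n$ in $a^{\pm1},t^{\pm1}$, and a map $f\colon A^n\to A$. It defines
a cellular automaton over every marked group, and every cellular automaton over a
marked group arises in this way, up to renaming the symbols.

\begin{definition}
The \emph{surjectivity} (\emph{injectivity}, \emph{bijectivity}) \emph{problem}
for a marked group $G$ is to determine, given a rule, whether the automaton it
defines over $G$ is surjective (injective, bijective).
\end{definition}

\begin{theorem}\label{main}
There is a marked group $G$ that is not virtually free and for which the
surjectivity, injectivity and bijectivity problems are decidable. Moreover, $G$
is residually finite, has a decidable word problem, and is an extension of an
infinite locally finite group by $\Z$.
\end{theorem}

The proof rests on the next two theorems. They are established in
Sections~\ref{periodic} and~\ref{bands}, independently of the construction of
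$G$.

\begin{theorem}\label{thm-periodic}
If a cellular automaton over a finitely generated virtually free group is not
injective, then it has a collision $(x,y)$ with $x$ and $y$ periodic.
Equivalently, it has a collision over a finite quotient of the group.
\end{theorem}

\begin{theorem}\label{thm-band}
There is an algorithm which, given a rule $F$ and a finite presentation of a
virtually free marked group $\Gamma$ with $\Gamma\onto\Z$, decides whether
$\Gamma$ has a finite quotient $Q$ such that $F$ has a diamond over
$Q\otimes\Z$.
\end{theorem}

We also need to move diamonds between a group and its quotients.

\begin{lemma}\label{transfer}
Let $F$ be a cellular automaton over $\Gamma$ and $\pi\colon\Gamma\to\Gamma'$ an
epimorphism.
\begin{itemize}
\item[\rm (i)] Let $(x,y)$ be a collision with difference set $\Delta$, and let
$C$ be a non-empty subset of $\Delta$ such that no set $gM$ meets both $C$ and
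$\Delta\setminus C$. Let $y_C$ agree with $y$ on $C$ and with $x$ elsewhere. Then
$(x,y_C)$ is a collision.

\item[\rm (ii)] If $\ker\pi$ is locally finite and $F$ has a diamond over
$\Gamma'$, then $F$ has a diamond over $\Gamma$.

\item[\rm (iii)] If $F$ has a diamond over $\Gamma$ with difference set $\Delta$,
and $\pi$ is injective on $\Delta M^{-1}M$, then $F$ has a diamond over
$\Gamma'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On every set $gM$, the configuration $y_C$ agrees with $x$ or with $y$. In
both cases $F(y_C)(g)=F(x)(g)$.

(ii) Lift the diamond to $\Gamma$. The lifted collision has a difference set of
the form $\Delta=(\ker\pi)J$ with $J$ finite. Join two points of $\Delta$ if they
lie in a common set $gM$. If $\kappa j$ and $\kappa'j'$ are joined, where
$\kappa,\kappa'\in\ker\pi$ and $j,j'\in J$, then $\kappa^{-1}\kappa'$ belongs to
the finite set $E=JM^{-1}MJ^{-1}\cap\ker\pi$. So the connected component $C$ of a
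point of $J$ lies in $\langle E\rangle J$, which is finite. Now apply (i).

(iii) Let $(x,y)$ be the diamond. Copy $x$ and $y$ from $\Delta M^{-1}M$ to its
image under $\pi$, and extend both copies by one and the same symbol. The
resulting configurations $x',y'$ differ exactly on $\pi(\Delta)$. If $g'\pi(M)$
misses $\pi(\Delta)$, then clearly $F(x')(g')=F(y')(g')$. Otherwise $g'=\pi(g)$
for some $g\in\Delta M^{-1}$, and
$F(x')(g')=F(x)(g)=F(y)(g)=F(y')(g')$.
\end{proof}

We can now construct $G$. Fix a computable list $F_0,F_1,\dots$ of all rules. We
define finite marked groups $Q_0,Q_1,\dots$ in stages. Suppose that
$Q_0,\dots,Q_{k-1}$ have been computed, and put
\[
\Lambda_k=L\otimes Q_0\otimes\dots\otimes Q_{k-1},\qquad
P_k=\langle a_0,\dots,a_k\rangle\le\Lambda_k .
\]
The group $P_k$ is finite, and its multiplication table can be computed. Let
$\Gamma_k$ be the marked group whose defining relators are the words in
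$a_0,\dots,a_k$ that are trivial in $\Lambda_k$. Conjugation by $t$ in
$\Lambda_k$ maps $\langle a_0,\dots,a_{k-1}\rangle$ isomorphically onto
$\langle a_1,\dots,a_k\rangle$, and $\Gamma_k$ is the corresponding HNN extension
of $P_k$. So $\Gamma_k$ is virtually free, we can write down a finite
presentation of it, and $\Gamma_k\onto\Lambda_k\onto L\onto\Z$. Stage $k$
consists of two tests.

\smallskip

\emph{Test} I. Search in parallel for a finite set $E\subseteq\Gamma_k$ such that
the restriction of $F_k(x)$ to $E$ determines $x(1)$ for all configurations $x$
on $\Gamma_k$, and for a finite quotient $Q'_k$ of $\Gamma_k$ over which $F_k$
has a collision. Both conditions can be checked for each candidate. By
compactness, the first search succeeds exactly when $F_k$ is injective over
$\Gamma_k$. By Theorem~\ref{thm-periodic}, the second succeeds exactly when it is
not. In the former case we say that $F_k$ \emph{passes} the test and let $Q'_k$
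be trivial.

\smallskip

\emph{Test} S. Decide, by Theorem~\ref{thm-band}, whether $\Gamma_k$ has a finite
quotient $Q''_k$ such that $F_k$ has a diamond over $Q''_k\otimes\Z$. If it has,
find one by exhaustive search; this is possible because a diamond is witnessed by
two finite patterns. If it has not, we say that $F_k$ \emph{passes} the test and
let $Q''_k$ be trivial.

\smallskip

The stage ends by setting $Q_k=Q'_k\otimes Q''_k$. Finally, let
\[
G=L\otimes Q_0\otimes Q_1\otimes\cdots .
\]

Since $\Gamma_k\onto\Lambda_k$ and $\Gamma_k\onto Q_k$, we have
$\Gamma_k\onto\Lambda_{k+1}$. Hence the defining relators of $\Gamma_k$ are among
those of $\Gamma_{k+1}$. It follows that $\Gamma_k\onto\Lambda_j$ for all $k$ and
$j$, and so
\begin{equation}\label{sandwich}
\Gamma_0\onto\Gamma_1\onto\cdots\onto G\onto\cdots\onto\Lambda_1\onto\Lambda_0=L.
\end{equation}

By \eqref{sandwich}, a word in $a_0,\dots,a_k$ is trivial in $G$ exactly when it
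is trivial in $\Lambda_k$. Any finitely many words of height $0$ are conjugate,
by a single power of $t$, to words in $a_0,\dots,a_k$ for some $k$. Therefore the
word problem of $G$ is decidable, and the kernel $K$ of the height on $G$ is
locally finite. In particular, $G$ is amenable. The group $K$ is infinite because
it maps onto the kernel of the height on $L$. Torsion subgroups of virtually free
groups are finite, so $G$ is not virtually free. Finally, $G$ is residually
finite, being a subgroup of a product of residually finite groups.

\begin{lemma}\label{correct}
Over $G$, the rule $F_k$ is injective if and only if it passes Test {\rm I}, and
surjective if and only if it passes Test {\rm S}.
\end{lemma}

\begin{proof}
If $F_k$ passes Test I, it has no collision over $\Gamma_k$, and so none over the
quotient $G$. Otherwise it has a collision over $Q'_k$, which lifts to $G$.

For surjectivity, by Fact~\ref{goe} it suffices to show that $F_k$ has a diamond
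over $G$ if and only if it fails Test S.

$(\Leftarrow)$ There is a diamond over $Q''_k\otimes\Z$. The kernel of
$G\onto Q''_k\otimes\Z$ is contained in $K$, and so is locally finite.
Lemma~\ref{transfer}~(ii) gives a diamond over $G$.

$(\Rightarrow)$ Let $\Delta$ be the difference set of a diamond over $G$. Choose
a finite quotient $Q$ of $G$ into which $\Delta M^{-1}M$ maps injectively. The
same is then true of $Q\otimes\Z$, so Lemma~\ref{transfer}~(iii) gives a diamond
over $Q\otimes\Z$. By \eqref{sandwich}, $Q$ is a quotient of $\Gamma_k$. Hence
$F_k$ fails Test S.
\end{proof}

Given a rule, we find its position $k$ in the list and run the construction up to
and including stage $k$. By Lemma~\ref{correct}, the two tests tell us whether
the rule is injective and whether it is surjective over $G$, and hence whether it
is bijective. Theorem~\ref{main} is proved.

The proof also shows that Theorem~\ref{thm-periodic} remains true over $G$. On
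the other hand, $G$ is not finitely presented. Indeed, every relator of $G$ holds
in some $\Gamma_k$, so a finite presentation would make $G$ equal to one of these
virtually free groups.

\section{Periodic configurations over virtually free groups}\label{periodic}

We first pass to a free group. Let $F$ be a cellular automaton over a finitely
generated virtually free group $\Gamma$, and take $\Phi$, $S$ and $\Theta$ as in
Fact~\ref{vf}. Regard $x\in A^\Gamma$ as the configuration
$g\mapsto(x(g\theta))_{\theta\in\Theta}$ on $\Phi$ with alphabet $A^\Theta$. Then
$F$ becomes a cellular automaton over $\Phi$, whose local rule can be computed.
The notions of collision and of periodic configuration do not change.

So let $F$ be an automaton over the free group $\Phi$, which we may assume to be
non-trivial. We call its alphabet $A$ again and identify it with $\Z/q$. Let
$B_r$ be the set of reduced words of length at most $r$, and fix $r\ge1$ such
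that $F(x)(g)$ depends only on the restriction of $x$ to $gB_r$. We may then take
$M=B_r$.

We regard a pair $(x,y)$ of configurations as an element $z$ of
$(A\times A)^\Phi$. Its \emph{view} at $g$ is the pattern
$z_g\colon B_r\to A\times A$ given by $z_g(u)=z(gu)$. A \emph{tile} is a pattern
$p\colon B_r\to A\times A$ on whose two components the local rule takes the same
value. Thus $F(x)=F(y)$ if and only if all views of $z$ are tiles. A tile $p$ is
\emph{split} if the two components of $p(1)$ differ. For $s\in S$, a tile $p$ has
two \emph{faces}, which are patterns on $B_r\cap sB_r$:
\[
\out_s(p)(u)=p(u),\qquad \inc_s(p)(u)=p(s^{-1}u).
\]
Neighbouring views always satisfy $\out_s(z_g)=\inc_s(z_{gs})$.

The next lemma is a version, with heights, of a known way of producing periodic
points over free groups; compare \cite{Bowen,Piantadosi}.

\begin{lemma}\label{glue}
Let $h\colon\Phi\to\Z$ be a homomorphism and $m\ge1$. Suppose that natural
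numbers $n_{p,j}$, indexed by the tiles $p$ and by $j\in\Z/m$, satisfy
\begin{equation}\label{balance}
\sum_{\out_s(p)=o}n_{p,j}=\sum_{\inc_s(p)=o}n_{p,j+h(s)}
\end{equation}
for all $s\in S$, all $j$ and all patterns $o$ on $B_r\cap sB_r$. If
$n_{p_0,0}>0$, then there is a periodic $z\in(A\times A)^\Phi$ such that
$z_1=p_0$ and, for every $g$, the view $z_g$ is a tile with $n_{z_g,h(g)}>0$.
\end{lemma}

\begin{proof}
Take a finite set $Y$ with $n_{p,j}$ elements labelled $(p,j)$, for all $p$ and
$j$, and denote the label of $e\in Y$ by $(p_e,j_e)$. By \eqref{balance}, for
each $s\in S$ there is a permutation $e\mapsto es$ of $Y$ such that
$j_{es}=j_e+h(s)$ and $\inc_s(p_{es})=\out_s(p_e)$. As $\Phi$ is free, these
permutations define a right action of $\Phi$ on $Y$. We have
\[
p_e(u)=p_{es}(s^{-1}u)\qquad(u\in B_r\cap sB_r)
\]
for $s\in S$, and hence also for $s\in S^{-1}$. Induction on the length of $u$
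now gives $p_e(u)=p_{eu}(1)$ for all $u\in B_r$. Choose $e$ with label $(p_0,0)$
and put $z(g)=p_{eg}(1)$. Then $z_g=p_{eg}$ and $j_{eg}=h(g)$ in $\Z/m$. The
stabiliser of $e$ has finite index and fixes $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-periodic}]
Suppose that $F$ is injective on periodic configurations. We show that $x(1)$ is
a function of finitely many values of $F(x)$. To this end we take $x$ at random.
The first three claims below imply that the conditional distribution of $x(1)$
given $F(x)$ depends on finitely many values of $F(x)$. The fourth implies that
this distribution is a point mass.

For $w\in\Phi$, let $\mu_w$ be the distribution of a random configuration that is
constant on each coset $\langle w\rangle g$, with independent uniform values on
different cosets. Thus $\mu=\mu_1$ is the uniform product measure, and $\E$
denotes expectation with respect to $\mu$. A \emph{character} is a function
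\[
\chi(x)=\exp\Bigl(\frac{2\pi i}{q}\sum_{g}c(g)x(g)\Bigr),
\]
where $c\colon\Phi\to\Z/q$ has finite support. We denote this support by
$\supp\chi$, and call $\chi$ \emph{trivial} if it is empty. The translate $g\chi$
is the character $x\mapsto\chi(g^{-1}x)$. The characters form an orthonormal
basis of $L^2(\mu)$.

\begin{claim}\label{mean}
If $\chi$ is non-trivial and $\supp\chi$ meets each coset $\langle w\rangle g$ at
most once, then $\int\chi(F(x))\,d\mu_w(x)=0$. In particular, $F$ preserves
$\mu$.
\end{claim}

\begin{proof}[Proof of Claim]
The function $\chi\circ F$ depends only on the cells in the finite set
$\Omega=(\supp\chi)B_r$. By M.~Hall's theorem \cite{Hall}, every finitely
generated subgroup of $\Phi$ is an intersection of subgroups of finite index. So
there is a subgroup $H\ni w$ of finite index such that two points of $\Omega$ lie
in the same coset $Hg$ only if they lie in the same coset $\langle w\rangle g$.
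The integral is therefore the average of $\chi\circ F$ over the finite set of
configurations fixed by $H$. The automaton $F$ maps this set injectively into
itself, and so permutes it. Hence the integral equals the average of $\chi$ over
the same set. This is $0$, because the points of $\supp\chi$ lie in different
cosets of $H$. The last assertion is the case $w=1$.
\end{proof}

Fix a letter $s\in S\cup S^{-1}$. Let $R$ be the set of reduced words beginning
with $s$, and put
\[
U=(\Phi\setminus R)B_r,\qquad V=RB_r,\qquad D=U\cap V.
\]
In the Cayley tree, the only edge leaving $R$ joins $s$ to $1$. So
$D\subseteq B_r\cup sB_r$ is finite. Write $x[g]\in A^D$ for the pattern
$u\mapsto x(gu)$. Since the cells are independent under $\mu$, for every $g$ we
have:
\begin{itemize}
\item[$(*)$] a function of the cells in $gU$ and a function of the cells in $gV$
are conditionally independent given $x[g]$.
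\end{itemize}

Call a reduced word $w$ a \emph{step} if it is longer than $2r$, begins with $s$,
and does not end with $s^{-1}$. Products of steps are steps. For a step $w$, the
set $wR$ consists of the reduced words beginning with $ws$. Consequently,
\begin{equation}\label{nested}
wR\subseteq R,\qquad U\subseteq wU,\qquad wV\subseteq V,\qquad
U\cap wV=\emptyset .
\end{equation}
For a step $w$ and a character $\chi$ supported in $R\setminus wR$, define the
\emph{transfer matrix} $T(w,\chi)$, with rows and columns indexed by $A^D$, by
\[
T(w,\chi)_{\sigma\sigma'}=
\E\bigl(\chi(F(x))\cdot\mathbf 1_{\{x[w]=\sigma'\}}\bigm| x[1]=\sigma\bigr).
\]
All cells involved in this expression lie in the finite set
\[
\Omega=D\cup wD\cup(\supp\chi)B_r\subseteq V\cap wU .
\]
Applying $(*)$ at $w$ and using the translation invariance of $\mu$, we obtain
\begin{equation}\label{product}
T(w,\chi)\,T(w',\chi')=T(ww',\chi\cdot w\chi').
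\end{equation}
Let $d$ be the maximum of $|A^D|$ over all letters $s$.

\begin{claim}\label{nil}
For a fixed letter $s$, any product of $d$ transfer matrices with non-trivial
characters is zero.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\chi$ be non-trivial. By \eqref{nested}, $D$ and $wD$ are disjoint, so the
event $x[w]=x[1]$ has probability $|A^D|^{-1}$. Hence
\[
\tr T(w,\chi)=\E\bigl(\chi(F(x))\bigm| x[w]=x[1]\bigr).
\]
Suppose that $g$ and $w^kg$ both lie in $\Omega$, where $k\ge1$. Then $g\in V$
and $w^kg\in wU$, so that $w^{k-1}g\in U\cap w^{k-1}V$. By \eqref{nested} this
forces $k=1$, and then $g\in D$. Thus the only coincidences between cosets
$\langle w\rangle g$, for $g\in\Omega$, come from the pairs $\{u,wu\}$ with
$u\in D$. It follows that the conditional distribution above agrees with $\mu_w$
on $\Omega$. The support of $\chi$ contains no such pair, because it is contained
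in $R\setminus wR$. So $\tr T(w,\chi)=0$ by Claim~\ref{mean}.

The two factors of $\chi\cdot w\chi'$ in \eqref{product} have disjoint supports.
Therefore the transfer matrices with non-trivial characters form a semigroup. All
powers of each of its elements have trace $0$, so all its elements are nilpotent.
By Levitzki's theorem (see \cite{RR}), a semigroup of nilpotent matrices is
strictly upper triangular in a suitable basis. The claim follows.
\end{proof}

Put $\rho=2|S|(2r+1)(d+1)$.

\begin{claim}\label{local}
If $\varphi(x)$ is a function of $x(1)$ and $\supp\chi\not\subseteq B_\rho$, then
$\E\bigl(\varphi(x)\chi(F(x))\bigr)=0$.
\end{claim}

\begin{proof}[Proof of Claim]
Take a reduced word $v\in\supp\chi$ longer than $\rho$. Some letter $s$ occurs in
$v$ more than $(2r+1)(d+1)$ times. Cutting $v$ just before suitably spaced
occurrences of $s$, we obtain a factorisation without cancellation
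\[
v=g_0w_1\cdots w_dv',
\]
where $w_1,\dots,w_d$ are steps for $s$ and $v'$ begins with $s$. Put
$g_i=g_0w_1\cdots w_i$. Then $1\notin g_0R$ and $v\in g_dR$. Write
$\chi=\chi_0\chi_1\cdots\chi_{d+1}$, where $\chi_0$ is supported outside $g_0R$,
$\chi_i$ is supported in $g_{i-1}R\setminus g_iR$ for $1\le i\le d$, and
$\chi_{d+1}$ is supported in $g_dR$. The character $\chi_{d+1}$ is non-trivial.

\smallskip

\emph{Case} 1: $\chi_i$ is trivial for some $i$ with $1\le i\le d$. The functions
\[
\varphi(x)\prod_{j<i}\chi_j(F(x))\qquad\text{and}\qquad\prod_{j>i}\chi_j(F(x))
\]
depend on the cells in $g_{i-1}U$ and in $g_iV$, respectively. These sets are
disjoint by \eqref{nested}, so the two functions are independent. The second has
expectation $0$ by Claim~\ref{mean}.

\smallskip

\emph{Case} 2: $\chi_1,\dots,\chi_d$ are all non-trivial. Let
$T_i=T(w_i,g_{i-1}^{-1}\chi_i)$. By \eqref{product}, and by $(*)$ at $g_0$ and
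$g_d$,
\[
\E\bigl(\varphi(x)\chi(F(x))\bigr)=
\sum_{\sigma,\sigma'}\alpha(\sigma)\,(T_1\cdots T_d)_{\sigma\sigma'}\,
\beta(\sigma'),
\]
where
\begin{align*}
\alpha(\sigma)&=\E\bigl(\varphi(x)\chi_0(F(x))\cdot
\mathbf 1_{\{x[g_0]=\sigma\}}\bigr),\\
\beta(\sigma')&=\E\bigl(\chi_{d+1}(F(x))\bigm| x[g_d]=\sigma'\bigr).
\end{align*}
The sum vanishes by Claim~\ref{nil}.
\end{proof}

Let $\nu_\xi$ be the conditional distribution of $x$ given $F(x)=\xi$. Since $F$
preserves $\mu$, it is defined for $\mu$-almost all $\xi$. For $b\in A$, put
$\psi_b(\xi)=\nu_\xi\{x\mid x(1)=b\}$. By Claim~\ref{local}, we have
$\int\psi_b\chi\,d\mu=0$ unless $\supp\chi\subseteq B_\rho$. So $\psi_b$ agrees
almost everywhere with a function of the restriction of $\xi$ to $B_\rho$.

\begin{claim}\label{pointmass}
Almost everywhere, every $\psi_b$ takes only the values $0$ and $1$.
\end{claim}

\begin{proof}[Proof of Claim]
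Consider the measure $\lambda=\int\nu_\xi\times\nu_\xi\,d\mu(\xi)$ on pairs
$z=(x,y)$. It is translation invariant, by uniqueness of conditional
distributions, and is concentrated on the pairs with $F(x)=F(y)$. For a tile $p$,
let $\lambda_p$ be the probability that $z_1=p$. By invariance, these numbers
form a non-negative real solution of \eqref{balance} with $m=1$ and $h=0$. The
system is homogeneous and has integer coefficients, so it has a solution in
natural numbers with the same support. If $\lambda_p>0$ for a split tile $p$,
then Lemma~\ref{glue} gives a periodic collision, contrary to our assumption.
Hence
\[
1=\lambda\{(x,y)\mid x(1)=y(1)\}=\int\sum_{b\in A}\psi_b^2\,d\mu .
\]
As the $\psi_b$ are non-negative and sum to $1$, the claim follows.
\end{proof}

We conclude that there is a map $\gamma\colon A^{B_\rho}\to A$ such that
$x(1)=\gamma(F(x)|_{B_\rho})$ for almost all $x$. The set where this equality
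fails is open and has measure $0$, so it is empty. By translation, $F(x)$
determines $x$, and $F$ is injective.

For the last sentence of the theorem, note that two periodic configurations are
fixed by a common normal subgroup of finite index.
\end{proof}

\section{Diamonds over virtually cyclic quotients}\label{bands}

We turn to Theorem~\ref{thm-band}. Let $F$ be a cellular automaton over a group
with a homomorphism $h$ to $\Z$. Call a collision $(x,y)$ a \emph{band} if $h$ is
bounded on its difference set and, for some subgroup $H$ of finite index, both
$x$ and $y$ are fixed by $H\cap\ker h$.

Consider a marked group $\Gamma\onto\Z$. We may always take $H$ to be normal, and
then
\[
\Gamma/(H\cap\ker h)=(\Gamma/H)\otimes\Z .
\]
In this quotient the height has a finite kernel, so a subset has bounded height
exactly when it is finite. Thus Theorem~\ref{thm-band} asks us to decide whether
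$F$ has a band over $\Gamma$.

The passage from $\Gamma$ to $\Phi$ in Section~\ref{periodic} is effective. It
preserves the notion of band, because $H$ may be replaced by $H\cap\Phi$ and the
heights of $g$ and $g\theta$ differ by a bounded amount. So we work over $\Phi$,
with the restriction of $h$, and keep the notation of that section.

A pattern is \emph{blank} if it is constantly $(0,0)$. Introduce an unknown $n_p$
for each non-blank tile $p$, and consider the equations
\begin{equation}\label{system}
X^{h(s)}\sum_{\out_s(p)=o}n_p=\sum_{\inc_s(p)=o}n_p ,
\end{equation}
where $s\in S$ and $o$ ranges over the non-blank patterns on $B_r\cap sB_r$. The
coefficient of $X^j$ in $n_p$ is meant to count the occurrences of $p$ at height
$j$.

\begin{lemma}\label{band-system}
$F$ has a band if and only if \eqref{system} has a solution in $\N[X^{\pm1}]$
with $n_p\ne0$ for some split tile $p$.
\end{lemma}

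\begin{proof}
$(\Rightarrow)$ Let $z=(x,y)$ be a band fixed by $H_0=H\cap\ker h$. Choose a
bounded interval containing the heights of all cells within distance $2r$ of the
difference set, and replace $z(g)$ by $(0,0)$ whenever $h(g)$ lies outside it. A
view whose ball meets the difference set is unchanged, and every other view still
has two equal components. So $z$ remains a band fixed by $H_0$.

Heights and views are constant on the cosets $H_0g$, and there are finitely many
cosets of each height. Hence only finitely many cosets have a non-blank view. For
a non-blank tile $p$, let $n_p$ be the sum of $X^{h(g)}$ over the cosets $H_0g$
with $z_g=p$. Right multiplication by $s$ permutes the cosets and adds $h(s)$ to
their heights. Since $\out_s(z_g)=\inc_s(z_{gs})$, the equations \eqref{system}
hold. The view at a point of the difference set is a split tile.

\smallskip

$(\Leftarrow)$ Multiplying the solution by a power of $X$, we may assume that
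$n_{p_0}$ has a non-zero constant term for some split tile $p_0$. Let all
exponents in the solution lie in $[-\ell,\ell]$, let $\eta$ be the maximum of
$|h|$ on $B_{2r}$, and put $m=2\ell+\eta+1$. For a non-blank tile $p$ and
$j\in\Z/m$, let $n_{p,j}$ be the coefficient of $X^j$ in $n_p$ reduced modulo
$X^m-1$. For the blank tile, choose natural numbers $n_{p,j}$ so that the total
over all tiles is the same for every $j$.

Then \eqref{balance} holds for non-blank $o$ by \eqref{system}. It holds for the
blank $o$ as well, because the sums of its two sides over all $o$ are equal.
Lemma~\ref{glue} gives a periodic collision $(x,y)$ whose difference set $\Delta$
contains $1$ and satisfies
\[
h(\Delta)\subseteq[-\ell,\ell]+m\Z .
\]
Let $C=\{g\in\Delta\mid |h(g)|\le\ell\}$. The height of a point of $C$ differs
from that of a point of $\Delta\setminus C$ by more than $\eta$, so no ball
$gB_r$ meets both sets. By Lemma~\ref{transfer}~(i), $(x,y_C)$ is a collision,
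and its difference set $C$ has bounded height. If $H$ is a subgroup of finite
index fixing $x$ and $y$, then $H\cap\ker h$ preserves $C$, and so fixes $x$ and
$y_C$. Thus $(x,y_C)$ is a band.
\end{proof}

It remains to solve systems of this kind. The following lemma is the one-variable
case of the positivity theorem of Einsiedler, Mouat and Tuncel \cite{EMT}, in
algorithmic form. We include a proof. Inequalities between vectors are read
coordinatewise.

\begin{lemma}\label{positive}
It is decidable whether a finite homogeneous linear system over $\Z[X^{\pm1}]$
has a solution all of whose entries lie in $\N[X^{\pm1}]\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the module of solutions over $\Q[X^{\pm1}]$. This ring is
Euclidean, so we can compute generators $v_1,\dots,v_e$ of $\mathcal S$. We show
that the required solution exists if and only if
\begin{equation}\label{criterion}
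\forall\tau>0\ \ \exists c_1,\dots,c_e\in\mathbb R\quad
c_1v_1(\tau)+\dots+c_ev_e(\tau)>0 .
\end{equation}
This suffices, since the first-order theory of the real field is decidable
\cite{Tarski}. Necessity follows by evaluating a solution at $\tau$. So assume
\eqref{criterion}.

Order $\Q(X)$ by the sign near $+\infty$, and apply Fourier--Motzkin elimination
to the inequalities $\sum_ic_iv_i>0$ in the unknowns $c_i$. The elimination makes
finitely many arithmetic operations and sign tests, all of which are preserved by
substituting a sufficiently large real $\tau$ for $X$. By \eqref{criterion}, the
inequalities therefore have a solution in $\Q(X)$. Multiplying by the square of a
common denominator, we obtain $u_\infty\in\mathcal S$ that is positive for all
large $\tau$. Symmetrically, some $u_0\in\mathcal S$ is positive for all small
$\tau>0$. Fix an integer $N>1$ such that $u_\infty>0$ on $[N,\infty)$ and $u_0>0$
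on $(0,1/N]$.

Let $I=[1/(3N),3N]$. Coefficients that satisfy \eqref{criterion} at one point do
so in a neighbourhood of it. A partition of unity thus gives continuous functions
$c_i$ with $\sum_ic_iv_i>0$ on $I$. Approximating them uniformly by polynomials
with rational coefficients, we obtain $u_1\in\mathcal S$ that is positive on $I$.
Put
\[
u=u_1+\Bigl(\frac{X}{2N}\Bigr)^{n}u_\infty+\Bigl(\frac{1}{2NX}\Bigr)^{n}u_0 .
\]
We check that $u>0$ on $(0,\infty)$ for all large $n$. On $[1/N,N]$, the last two
terms tend to $0$ uniformly. On $[N,3N]$, the second term is positive and the
third tends to $0$ uniformly. In both cases the entries of $u_1$ are bounded
below by a positive constant. On $[3N,\infty)$, there are constants
$\varepsilon,c>0$ and $k\in\N$ such that the entries of $u_\infty(\tau)$ are at
least $\varepsilon\tau^{-k}$, while those of $u_1(\tau)$ and $u_0(\tau)$ are at
most $c\tau^k$ in absolute value. For $n\ge2k$ we have there
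\[
\Bigl(\frac{\tau}{2N}\Bigr)^{n}\ge
\Bigl(\frac32\Bigr)^{n-2k}\Bigl(\frac{\tau}{2N}\Bigr)^{2k},
\]
so for large $n$ the second term dominates the other two on the whole of
$[3N,\infty)$. The interval $(0,1/N]$ is symmetric to $[N,\infty)$.

By P\'olya's theorem \cite{Polya}, a real Laurent polynomial that is positive on
$(0,\infty)$ has non-negative coefficients after multiplication by any
sufficiently high power of $1+X$. Multiplying $u$ by such a power and clearing
denominators gives the required solution.
\end{proof}

To decide the condition of Lemma~\ref{band-system}, go through the finitely many
sets of non-blank tiles that contain a split tile. For each of them, set the
unknowns outside it to $0$ and apply Lemma~\ref{positive} to the remaining ones.
The automaton has a band exactly when one of the answers is positive. This proves
Theorem~\ref{thm-band}, and with it the last ingredient of Theorem~\ref{main}.

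\section{Conclusion}

Decidability of surjectivity, of injectivity, or of bijectivity of cellular
automata does not characterise the virtually free groups among the finitely
generated ones. All three problems are decidable for a single residually finite
amenable group that is not virtually free. Over this group, a failure of
injectivity is always visible in a finite quotient, and a failure of surjectivity
in a virtually cyclic one.

We leave two questions open. Our group is infinitely presented, and we do not
know whether a finitely presented example exists. Also, our algorithm reruns the
construction of the group, and we have not derived any bound on its running time.
It would be interesting to know whether some group that is not virtually free
admits algorithms of elementary complexity for these problems.

\begin{thebibliography}{99}

\bibitem{AP} S.~Amoroso and Y.~N.~Patt. Decision procedures for surjectivity and
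injectivity of parallel maps for tessellation structures. \emph{J. Comput. System
Sci.} 6 (1972), 448--464.

\bibitem{BB} S.~Barbieri and N.~Bitar. Space-filling groups. arXiv:2611.36593,
2026.

\bibitem{Bowen} L.~Bowen. Periodicity and circle packings of the hyperbolic
plane. \emph{Geom. Dedicata} 102 (2003), 213--236.

\bibitem{CCFS} T.~Ceccherini-Silberstein, M.~Coornaert, F.~Fiorenzi and
P.~E.~Schupp. Groups, graphs, languages, automata, games and second-order monadic
logic. \emph{European J. Combin.} 33 (2012), 1330--1368. arXiv:1201.3108.

\bibitem{CMS} T.~Ceccherini-Silberstein, A.~Mach\`{\i} and F.~Scarabotti.
Amenable groups and cellular automata. \emph{Ann. Inst. Fourier} 49 (1999),
673--685.

\bibitem{Dong} R.~Dong. The identity problem in $\Z\wr\Z$ is decidable. In
\emph{Proc. ICALP}, 2023.

\bibitem{EMT} M.~Einsiedler, R.~Mouat and S.~Tuncel. When does a submodule of
$(\mathbb R[x_1,\dots,x_k])^n$ contain a positive element? \emph{Monatsh. Math.}
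140 (2003), 267--283.

\bibitem{Hall} M.~Hall, Jr. Coset representations in free groups. \emph{Trans.
Amer. Math. Soc.} 67 (1949), 421--432.

\bibitem{Kari94} J.~Kari. Reversibility and surjectivity problems of cellular
automata. \emph{J. Comput. System Sci.} 48 (1994), 149--182.

\bibitem{Kari05} J.~Kari. Theory of cellular automata: a survey. \emph{Theoret.
Comput. Sci.} 334 (2005), 3--33.

\bibitem{KL} D.~Kuske and M.~Lohrey. Logical aspects of Cayley-graphs: the group
case. \emph{Ann. Pure Appl. Logic} 131 (2005), 263--286.

\bibitem{MS} D.~E.~Muller and P.~E.~Schupp. The theory of ends, pushdown
automata, and second-order logic. \emph{Theoret. Comput. Sci.} 37 (1985), 51--75.

\bibitem{OOS} A.~Yu.~Olshanskii, D.~V.~Osin and M.~V.~Sapir. Lacunary hyperbolic
groups. \emph{Geom. Topol.} 13 (2009), 2051--2140.

\bibitem{Piantadosi} S.~T.~Piantadosi. Symbolic dynamics on free groups.
\emph{Discrete Contin. Dyn. Syst.} 20 (2008), 725--738.

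\bibitem{Polya} G.~P\'olya. \"Uber positive Darstellung von Polynomen.
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 73 (1928), 141--145.

\bibitem{RR} H.~Radjavi and P.~Rosenthal. \emph{Simultaneous Triangularization}.
Springer, 2000.

\bibitem{Serre} J.-P.~Serre. \emph{Trees}. Springer, 1980.

\bibitem{Tarski} A.~Tarski. \emph{A Decision Method for Elementary Algebra and
Geometry}. University of California Press, 1951.

\bibitem{Theyssier} G.~Theyssier. FO logic on cellular automata orbits equals MSO
logic. In \emph{Proc. ICALP}, 2024.

\end{thebibliography}

\end{document}
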